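\documentclass[a4paper]{amsart}

\usepackage{amssymb, amsthm, amsmath, enumerate, url}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{|#1|}
\newcommand{\F}{{\mathbb F}}
\newcommand{\m}{{\mathfrak m}}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Intersection density in bounded rank]{Transitive groups of bounded rank can have almost linear intersection density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In a transitive permutation group of rank $2$, no intersecting set is
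  larger than a point stabilizer. We determine how much of this survives
  when the rank is only assumed to be bounded. For every $\varepsilon>0$ we
  construct transitive groups of bounded rank and unbounded degree $n$ in
  which an intersecting subgroup is $n^{1-\varepsilon}$ times as large as a
  point stabilizer. These groups even have boundedly many orbits on
  $s$-tuples for every $s$. A factor of order $n^{1/5}$ occurs already in
  rank $10$. In the other direction, we prove that in rank at most $r$ the
  factor is always $O(n^{1-c})$, for some $c=c(r)>0$.
\end{abstract}

\subjclass[2020]{Primary 05D05; Secondary 05C69, 20B05}

\keywords{derangement graph, intersection density, Erd\H{o}s-Ko-Rado
  theorem, rank of a permutation group}


\maketitle

\section{Introduction}

The Erd\H{o}s-Ko-Rado (EKR) Theorem~\cite{EKR} says that, for $n\geq 2k$, no
family of pairwise intersecting $k$-subsets of an $n$-set is larger than the
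family of all $k$-subsets through one point. Frankl and Deza~\cite{FD} proved
the analogue for the symmetric group, and the same problem has since been
studied for many permutation groups (see~\cite{GM}).

Let $G$ be a finite group acting transitively on a set $\Omega$ of size $n$.
A subset $S$ of $G$ is {\it intersecting} if $g^{-1}h$ has a fixed point for
all $g,h\in S$. A point stabilizer $G_\omega$ is intersecting, and the
{\it intersection density} of $G$, introduced in~\cite{LSP}, is
\[
\rho(G)=\max\left\{ \frac{\abs{S}}{\abs{G_\omega}} \,:\, S\subseteq G \text{ is intersecting}\right\}.
\]
So $1\leq \rho(G)\leq n$, and $G$ has the {\it EKR property} when $\rho(G)=1$.
The {\it rank} of $G$ is its number of orbits on $\Omega\times\Omega$. The
groups of rank $2$ are the $2$-transitive groups, and for these the problem
was solved by Meagher, Spiga and Tiep.

\begin{theorem}[\cite{MST}]\label{thm:MST}
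  Every transitive group of rank $2$ has intersection density $1$.
\end{theorem}

Meagher and Sin~\cite{MS} went on to show that, in such a group, the
characteristic vector of any largest intersecting set lies in the span of
those of the cosets of point stabilizers (a gap in their argument is repaired
in~\cite{Pan}). They close by proposing that the theory be carried to other
transitive groups, beginning with rank $3$. Results on particular groups of
rank $3$ can be found in~\cite{LP, MR}.

The exact statement of Theorem~\ref{thm:MST} does not extend. The group
$\Alt(5)$ has rank $3$ on unordered pairs, and its subgroup $\Alt(4)$ is
intersecting and twice as large as a stabilizer. The real question is whether
the theorem extends approximately. Is $\rho(G)$ bounded in terms of the rank,
and if not, how fast can it grow? Many families with unbounded intersection
density are known~\cite{HKK, LPSX, LSP}, but as far as we know the rank is
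unbounded in each of them. For arbitrary transitive groups of degree $n\geq3$,
Meagher, Razafimahatratra and Spiga~\cite{MRS} proved that $\rho(G)\leq n/3$.
Li, Pantangi, Song and Xie~\cite{LPSX} conjecture that $\rho(G)=O(\sqrt n)$
for quasiprimitive groups, and they show that this fails for transitive groups.

Our main result is that groups of bounded rank can come arbitrarily close, in
the exponent, to the trivial bound $\rho(G)\leq n$.

\begin{theorem}\label{thm:main}
  Let $k\geq 2$. There is a family of transitive groups $G$ of unbounded
  degree $n$ with the following properties.
  \begin{enumerate}[(a)]
  \item For every $s$, the number of orbits of $G$ on $s$-tuples is bounded in
    terms of $k$ and $s$. In particular, the rank of $G$ is bounded.
  \item $G$ has an intersecting subgroup of index $O(n^{2/(k+1)})$.
  \item $\rho(G)=\Theta(n^{1-2/(k+1)})$.
  \end{enumerate}
  The implied constants depend only on $k$.
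\end{theorem}

The bound on the rank comes from Ramsey theory and is very large. A separate,
elementary construction shows that polynomial growth begins in small rank.

\begin{theorem}\label{thm:ten}
  For every prime power $q$ there is a transitive group of rank $10$ and degree
  $q^3(q+1)^2$ whose intersection density is at least $q$.
\end{theorem}

Theorem~\ref{thm:main} is best possible in the sense that the exponent $1$
cannot be approached in any one rank.

\begin{theorem}\label{thm:upper}
  For every $r$ there are constants $C,c>0$ such that $\rho(G)\leq Cn^{1-c}$ for
  every transitive group $G$ of degree $n$ and rank at most $r$.
\end{theorem}

Let $\tau(r)$ be the limit superior of $\log\rho(G)/\log n$, as $n\to\infty$,
over the transitive groups of rank at most $r$. Theorem~\ref{thm:MST} gives
$\tau(2)=0$, and our results can be summarized as follows.

\begin{corollary}
  We have $\tau(10)\geq 1/5$. Further, $\tau(r)<1$ for every $r$, and
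  $\tau(r)\to1$ as $r\to\infty$. \qed
\end{corollary}

The groups in Theorem~\ref{thm:main} are extensions of $\GL_d(A)$, where $A$ is
a fixed truncated polynomial ring in many variables and $d$ tends to infinity.
The intersecting subgroup is defined by a condition on the reduction of a
matrix modulo the maximal ideal of $A$, so it has small index. The work lies in
showing that all of its elements have a fixed point in one and the same large
orbit. This is a statement about square matrices of power series, which we prove
in Section~\ref{sec:matrices}. Only Theorem~\ref{thm:upper} depends on the
classification of finite simple groups.

\section{Background}

All groups are finite and act on the left. We allow actions that are not
faithful. A largest intersecting set is a union of cosets of the kernel, so
factoring out the kernel changes neither $\rho(G)$ nor the rank. A
{\it derangement} is an element with no fixed point, and a subgroup is
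intersecting exactly when it contains no derangement.

It is convenient to write $\mu(G)=\rho(G)/n$ for the largest proportion of $G$
that an intersecting set can occupy.

\begin{lemma}\label{lem:basic}
  Let $G$ be transitive on $\Omega$.
  \begin{enumerate}[(a)]
  \item If $G$ induces the group $\overline G$ on a system of blocks, then
    $\mu(G)\leq\mu(\overline G)$.
  \item If $N\leq G$ and every intersecting subset of $N$ has at most
    $\alpha\abs{N}$ elements, then $\mu(G)\leq\alpha$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $S$ is intersecting, then so is its image in $\overline G$, and so is
  $g^{-1}S\cap N$ for each $g\in G$.
\end{proof}

In a vector space, a {\it line} is a subspace of dimension $1$ and a
{\it plane} is a subspace of dimension $2$. We will use three known results.
The first is the case of lines in the Ramsey theorem of Graham, Leeb and
Rothschild.

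\begin{theorem}[\cite{GLR}]\label{thm:ramsey}
  For each prime power $q$ and all $a,b$ there is an $\ell$ with the following
  property. If the lines of $\F_q^{\ell}$ are coloured with $a$ colours, then
  all lines in some $b$-dimensional subspace have the same colour.
\end{theorem}

\begin{theorem}[Chevalley-Warning, see~\cite{Serre}]\label{thm:CW}
  Homogeneous polynomials of positive degree over $\F_q$ have a common nonzero
  root if the sum of their degrees is less than the number of variables.
\end{theorem}

\begin{theorem}[Ernst and Schmidt~\cite{ES}]\label{thm:ES}
  Fix $q$ and $k$. If $d$ is sufficiently large, then $\GL_d(q)$ has the EKR
  property in its action on $k$-dimensional subspaces.
\end{theorem}

The last of these is needed only for the upper bound in
Theorem~\ref{thm:main}(c).

We prove Theorem~\ref{thm:ten} in the next section.
Sections~\ref{sec:matrices} and~\ref{sec:groups} contain the proof of
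Theorem~\ref{thm:main}, and Section~\ref{sec:upper} that of
Theorem~\ref{thm:upper}. Section~\ref{sec:conc} records what is left open.

\section{A family of groups of rank 10}
\label{sec:ten}

Let $V=\F_q^4$, let $U$ be spanned by the first two standard basis vectors, and
let $Y$ be the stabilizer of $U$ in $\GL(V)$. Let $\Sigma$ be the set of planes
$X$ with $\dim(X\cap U)=1$. The group $G=V\rtimes Y$ consists of the affine maps
$v\mapsto Mv+c$ with $M\in Y$, and it acts on
\[
\Omega=\{v+X \,:\, v\in V,\ X\in\Sigma\}.
\]

\begin{lemma}
  The group $G$ is transitive on $\Omega$, with degree $q^3(q+1)^2$ and rank $10$.
\end{lemma}
\begin{proof}
  A plane $X\in\Sigma$ determines the line $a=X\cap U$ of $U$ and the line
  $b=(X+U)/U$ of $V/U$. The planes with given $(a,b)$ form an affine space over
  the $1$-dimensional space $\Hom(b,U/a)$. So $\abs{\Sigma}=q(q+1)^2$, which
  gives the degree. The unipotent radical $\Hom(V/U,U)$ of $Y$ acts on this
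  affine space by translations, through the natural map
  $\Hom(V/U,U)\to\Hom(b,U/a)$. This map is onto, and the maps belonging to two
  different pairs $(a,b)$ have different kernels. Hence $Y$ is transitive on
  $\Sigma$, and $G$ is transitive on $\Omega$.

  It also follows that $Y$ has three orbits on the pairs $(X,X')$ with
  $(a,b)\neq(a',b')$. When $(a,b)=(a',b')$ there are two more, since the
  stabilizer of $(a,b)$ induces $\AGL_1(q)$ on the $q$ planes concerned. The
  $G$-orbits on $\Omega\times\Omega$ above the orbit of $(X,X')$ correspond to
  the orbits of the stabilizer of $(X,X')$ in $Y$ on $V/(X+X')$.

  If $a\neq a'$ and $b\neq b'$, then $X+X'=V$ and there is one orbit. If $X=X'$,
  then the group induced on $V/X$ is the full stabilizer of the line $(U+X)/X$,
  which has three orbits. In each of the other three cases $V/(X+X')$ has
  dimension $1$, and there are two orbits because $Y$ contains the scalars. The
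  total is $1+3+3\cdot2=10$.
\end{proof}

Let $S$ be the subgroup of maps $v\mapsto Mv+c$ in $G$ for which both
$2\times2$ diagonal blocks of $M$ are diagonal matrices. Its index is
$q^2(q+1)^2=\abs{\Omega}/q$. So the next result completes the proof of
Theorem~\ref{thm:ten}.

\begin{proposition}
  The subgroup $S$ contains no derangement.
\end{proposition}
\begin{proof}
  Let $g:v\mapsto Mv+c$ be in $S$, so that $M$ is diagonalizable on $U$ and on
  $V/U$. We first show that every nonzero generalized eigenvector $w$ of $M$ lies
  in an $M$-invariant member of $\Sigma$. Let $\lambda$ be its eigenvalue.

  Suppose that $w\notin U$. Then $(M-\lambda)w$ lies in $U$ and is killed by
  $M-\lambda$. So it lies in an $M$-invariant line $a$ of $U$, and we take
  $X=a+\langle w\rangle$.

  Suppose that $w\in U$. Then $a=\langle w\rangle$ is $M$-invariant, and it is
  enough to find an eigenvector of $M$ in $V/a$ that is not in $U/a$. Let $\alpha$
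  be the eigenvalue on $U/a$. If $M$ has an eigenvalue other than $\alpha$ on
  $V/U$, then any eigenvector in $V/a$ for that eigenvalue will do. Otherwise
  $M-\alpha$ maps the $3$-dimensional space $V/a$ into the line $U/a$, so its
  kernel has dimension at least $2$.

  Now write $c=c_1+c_2$, where $c_1$ is killed by a power of $M-1$ and
  $c_2=(1-M)v$ for some $v\in V$. By the above there is an $M$-invariant
  $X\in\Sigma$ containing $c_1$ (if $c_1=0$, use any eigenvector for $w$). Then
  $g(v)=v+c_1$, so $g$ fixes $v+X$.
\end{proof}

\section{Square matrices over power series rings}
\label{sec:matrices}

In this section and the next, we fix an integer $k\geq2$ and a prime power
$q\geq k$, and we write $\F=\F_q$.

For a finite-dimensional $\F$-space $V$, let $P_V$ be the ring of formal power
series in the coordinates of $V$. We write $\m$ for the maximal ideal of any of
these rings. If $W$ is a subspace of $V$, restriction is a surjection
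$P_V\to P_W$. Let $X$ be an $f\times f$ matrix over $P_V$ with entries in $\m$.
For each subspace $W$ put
\[
C_W=P_W^f/XP_W^f .
\]
We call a plane $W$ {\it good} if there is an $\F$-linear functional $\phi$ on
$C_W$ such that $\phi(\m^kC_W)=0$, but $\phi(hC_W)\neq0$ for every nonzero form
$h$ of degree $k-1$ on $W$.

\begin{proposition}\label{prop:key}
  There is an $\ell=\ell(k,q)$ such that, if $\dim V=\ell$ and $f\geq k$, then
  every $f\times f$ matrix over $P_V$ with entries in $\m$ has a good plane.
\end{proposition}

The point is that $\ell$ does not depend on $f$. We begin with the
restrictions of $X$ to lines. If $L$ is a line with coordinate $t$, then the
Smith normal form gives
\[
C_L\cong\bigoplus_{i=1}^f \F[[t]]/(t^{a_i}),\qquad 1\leq a_i\leq\infty .
\]
We call $L$ {\it long} if at least $k$ of the $a_i$ are at least $k$, and
{\it short} otherwise. We also put $\lambda(L)=\sum_i\min(a_i,k)$, so that
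$\lambda(L)\leq kf$. Whether a plane is good, whether a line is long, and the
value of $\lambda(L)$ all depend only on $X$ modulo $\m^k$.

\begin{lemma}\label{lem:long}
  A plane that contains $k$ long lines is good.
\end{lemma}
\begin{proof}
  Let the plane be $W$ and the lines $L_i=\langle v_i\rangle$, where $L_i$ has the
  coordinate $t$ with $t(v_i)=1$. The map $u\mapsto t^{k-1}u$ from $\F^f$ to
  $C_{L_i}/t^kC_{L_i}$ has rank at least $k$. So we can choose, one at a time,
  functionals $\psi_i$ on $C_{L_i}/t^kC_{L_i}$ for which the $k$ functionals
  $u\mapsto\psi_i(t^{k-1}u)$ on $\F^f$ are linearly independent.

  Let $\phi$ be the sum of the pullbacks of the $\psi_i$ to $C_W$. It vanishes on
  $\m^kC_W$. If $h$ is a form of degree $k-1$ and $u\in\F^f$, then
  \[
  \phi(hu)=\sum_{i=1}^k h(v_i)\,\psi_i(t^{k-1}u).
  \]
  If this is zero for all $u$, then $h$ vanishes on $k$ distinct lines, so $h=0$.
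\end{proof}

\begin{lemma}\label{lem:bad}
  If the plane $W$ is not good, then there is a nonzero form $h$ of degree $k-1$
  on $W$ with $\dim\,(hC_W+\m^kC_W)/\m^kC_W<k$.
\end{lemma}
\begin{proof}
  For each nonzero form $h$ of degree $k-1$, the functionals on $C_W/\m^kC_W$
  that vanish on the image of $hC_W$ form a subspace. These $q^k-1$ subspaces
  cover the dual space, so one of them has codimension less than $k$.
\end{proof}

Set
\[
e=(q^k)!\qquad\text{and}\qquad E=qe .
\]
A polynomial in $\F[T]$ with degree less than $k$ and nonzero constant term
divides $T^e-1$. Hence a form in $x,y$ of degree less than $k$ that is divisible
by neither $x$ nor $y$ divides $x^e-y^e$. The next lemma uses this to replace the
unknown form $h$ by one that is the same for all planes.

\begin{lemma}\label{lem:plane}
  There is a constant $c_1=c_1(k,q)$ with the following property. Let $W$ be a
  plane that is not good, and let $\delta\geq k$. Suppose that, for all lines $L$
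  and $L'$ of $W$,
  \begin{equation}\label{eq:lines}
  \dim C_L<\infty,\qquad \dim\m^{k-1}C_L\leq\delta,\qquad
  \abs{\dim C_L-\dim C_{L'}}\leq\delta .
  \end{equation}
  Then the following hold:
  \begin{enumerate}[(a)]
  \item every nonzero linear form on $W$ acts injectively on $C_W$; and
  \item for any coordinates $x,y$ on $W$, multiplication by $x^E-y^E$ on
    $C_W/y^{E+1}C_W$ has rank at most $c_1\delta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $M=C_W$. Let $z$ be a nonzero linear form with kernel $L$, so that
  $M/zM=C_L$. Since $X$ is square and $C_L$ has finite dimension, $X$ is injective
  modulo $z$. So if $zu=Xv$ with $u,v\in P_W^f$, then $v=zv'$ and $u=Xv'$. This
  proves (a).

  Put $\Lambda=\m^{k-2}M$. By (a), the finite-dimensional spaces $M/\Lambda$ and
  $zM/z\Lambda$ are isomorphic, and therefore
  \begin{equation}\label{eq:index}
  \dim\Lambda/z\Lambda=\dim M/zM=\dim C_L .
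  \end{equation}

  For submodules $M_1,M_2$ of $M$, write $M_1\lesssim M_2$ if the dimension of
  $(M_1+M_2)/M_2$ is at most $\delta$ times a constant depending only on $k$ and
  $q$. Such relations can be chained, added, and multiplied by an element of $P_W$.
  So they can also be multiplied by a bounded power of $\m$. By (a), a nonzero
  linear form can be cancelled from both sides. Below, the number of these
  operations is bounded in terms of $k$ and $q$.

  Let $h$ be the form given by Lemma~\ref{lem:bad}, so that $hM\lesssim\m^kM$. As
  $q+1>k-1$, some nonzero linear form $z$ does not divide $h$. Then
  $\m^{k-1}=(h)+z\m^{k-2}$, and so
  \[
  \m\Lambda=hM+z\Lambda\lesssim z\Lambda+\m^2\Lambda .
  \]
  Multiplying by $\m^{j-1}$ gives $\m^j\Lambda\lesssim z\Lambda+\m^{j+1}\Lambda$ for
  $1\leq j\leq k-2$. Hence $\m\Lambda\lesssim z\Lambda+\m^{k-1}\Lambda$. The second
  condition in~\eqref{eq:lines} gives $\m^{k-1}M\lesssim zM$, and so
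  $\m^{k-1}\Lambda\lesssim z\Lambda$. We conclude that $\m\Lambda\lesssim z\Lambda$.

  If $z'$ is any other nonzero linear form, then $z'\Lambda\subseteq\m\Lambda$.
  By~\eqref{eq:lines} and~\eqref{eq:index}, the codimensions of $z\Lambda$ and
  $z'\Lambda$ in $\m\Lambda$ differ by at most $\delta$. So
  $\m\Lambda\lesssim z'\Lambda$ as well. It follows that
  \begin{equation}\label{eq:reduction}
  \m^j\Lambda\lesssim z_1\cdots z_j\Lambda
  \end{equation}
  for any bounded number of nonzero linear forms $z_1,\dots,z_j$.

  Write $h=x^ay^bh_0$, where $h_0$ is divisible by neither $x$ nor $y$, and put
  $w=x^e-y^e$. Then $w=h_0h_1$ for a form $h_1$ of degree $e+a+b-(k-1)$.
  Using~\eqref{eq:reduction} in the last step,
  \[
  x^ay^bw\Lambda=h_1\m^{k-2}hM\lesssim h_1\m^k\Lambda\subseteq\m^{e+a+b+1}\Lambda
  \lesssim x^ay^b\,y^{e+1}\Lambda .
  \]
  Cancelling $x^ay^b$ gives $w\Lambda\lesssim y^{e+1}\Lambda$. Applying this $q$
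  times gives $w^q\Lambda\lesssim y^{E+q}\Lambda$. Finally $w^q=x^E-y^E$ and
  $y^{k-2}M\subseteq\Lambda\subseteq M$, so
  \[
  y^{k-2}(x^E-y^E)M\lesssim y^{E+q}M\subseteq y^{k-2}\,y^{E+1}M .
  \]
  Cancelling $y^{k-2}$ proves (b).
\end{proof}

We now use Ramsey theory to reach the hypothesis~\eqref{eq:lines} on many planes
at once. The conclusions for these planes turn out to be incompatible, because
of the power sum identity that underlies the Chevalley-Warning Theorem.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
  Let $K$ be the number of lines in $\F^{E+2}$, and note that $K\geq k$. Choose
  $\eta>0$ with
  \begin{equation}\label{eq:eta}
  q^{E+1}c_1(1+kK)\,\eta<1 .
  \end{equation}
  Choose an integer $\ell_1\geq\max(E+2,\,k^2/\eta^2)$. Let $\ell$ be given by
  Theorem~\ref{thm:ramsey} for $\lfloor k/\eta\rfloor+2$ colours and a subspace of
  dimension $\ell_1$. All of these numbers depend only on $k$ and $q$. Suppose that
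  $\dim V=\ell$, that $f\geq k$, and that $X$ has no good plane.

  {\it Step 1: a subspace whose lines look alike.}
  Give all the long lines one special colour, and give a short line $L$ the colour
  $\lfloor\lambda(L)/(\eta f)\rfloor$. Let $V_1$ be a monochromatic subspace of
  dimension $\ell_1$. A plane has $q+1\geq k$ lines, so by Lemma~\ref{lem:long} the
  lines of $V_1$ are short. The values of $\lambda$ on them differ by less than
  $\eta f$.

  We claim that $\eta f\geq1$. Consider the homogeneous components of degrees
  $1,\dots,k-1$ of the entries of $X$. Their degrees add up to less than $f^2k^2$.
  If $\eta f<1$, this is less than $\ell_1$, so by Theorem~\ref{thm:CW} they all
  vanish on some line $L$ of $V_1$. Then $X\equiv0\pmod{t^k}$ on $L$. Since
  $f\geq k$, the line $L$ is long, which is a contradiction.

  {\it Step 2: bounding the elementary divisors.}
  Restrict $X$ to a subspace $V_0$ of $V_1$ with dimension $E+2$. We are free to
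  add terms of degree $K$ to $X$. We do this so that $a_i\leq K$ for all $i$, on
  every line of $V_0$.

  Let $L=\langle v\rangle$ be a line of $V_0$. There is a product $H_L$ of $K$
  linear forms that vanishes on the other $K-1$ lines and has $H_L(v)=1$. Write
  $X(tv)=B(t)\diag(t^{a_i})B'(t)$ with $B$ and $B'$ invertible. Let $J$ be the
  diagonal matrix with entry $1$ where $a_i>K$ and $0$ elsewhere, and add
  $H_L\,B(0)JB'(0)$ to $X$. This has no effect on the other lines. On $L$ the new
  matrix is congruent to $B\diag(t^{\min(a_i,K)})B'$ modulo $t^{K+1}$, so its
  elementary divisors are the $t^{\min(a_i,K)}$. We do this for each line in turn.

  Each line $L$ of $V_0$ is short, so now $\dim\m^{k-1}C_L\leq kK$ and
  $\lambda(L)\leq\dim C_L\leq\lambda(L)+kK$. As $\eta f\geq1$,
  Lemma~\ref{lem:plane} applies to every plane of $V_0$ with
  \[
  \delta=(1+kK)\,\eta f .
  \]

  {\it Step 3: summing over the planes through a line.}
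  Take coordinates $x,y_1,\dots,y_{E+1}$ on $V_0$. Let $L_0$ be the line on which
  all the $y_i$ vanish, and let $D=\dim C_{L_0}$. Then $D\geq f$. Lift a basis of
  $C_{L_0}$ to elements $u_1,\dots,u_D$ of $C_{V_0}$. By Nakayama's Lemma for
  complete rings~\cite[Theorem~8.4]{Mat}, these generate $C_{V_0}$ as a module over
  $\F[[y_1,\dots,y_{E+1}]]$. So there is a $D\times D$ matrix $Z$ over this ring
  with
  \[
  xu_j=\sum_{i=1}^D Z_{ij}u_i .
  \]
  Let $\Phi$ be the homogeneous component of degree $E$ of the matrix $Z^E$.

  For a nonzero $\beta\in\F^{E+1}$, consider the plane
  $W=\{(x,y\beta):x,y\in\F\}$, with coordinates $x$ and $y$. The images of the
  $u_i$ generate $C_W$ over $\F[[y]]$. They are independent modulo $y$, and $y$ acts
  injectively by Lemma~\ref{lem:plane}(a), so they form a basis over $\F[[y]]$.
  Thus the elements $y^ju_i$ with $0\leq j\leq E$ form an $\F$-basis of
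  $C_W/y^{E+1}C_W$. The coefficient of $y^Eu_i$ in $(x^E-y^E)u_j$ is the
  $(i,j)$-entry of $\Phi(\beta)-I$. By Lemma~\ref{lem:plane}(b), the matrix
  $\Phi(\beta)-I$ has rank at most $c_1\delta$.

  A monomial of degree $E$ in $E+1$ variables omits a variable, so its sum over
  $\F^{E+1}$ is zero. Also $\Phi(0)=0$. Therefore
  \[
  \sum_{\beta\neq0}\bigl(\Phi(\beta)-I\bigr)=-(q^{E+1}-1)I=I .
  \]
  Comparing ranks gives
  \[
  f\leq D\leq q^{E+1}c_1\delta=q^{E+1}c_1(1+kK)\,\eta f,
  \]
  and this contradicts~\eqref{eq:eta}.
\end{proof}

\section{Groups of bounded rank with large intersecting subgroups}
\label{sec:groups}

Let $V$ have the dimension $\ell$ given by Proposition~\ref{prop:key}, and let
$A=P_V/\m^k$. This is a finite local ring that depends only on $k$ and $q$. For a
plane $W$ of $V$, put $A_W=P_W/\m^k$ and let $I_W$ be the kernel of the
restriction map $A\to A_W$.

Let $d\geq k$. The group $\GL(V)$ acts on $A$ by algebra automorphisms, and so it
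acts on $A^d$ coordinatewise. Hence
\[
G=\GL_d(A)\rtimes\GL(V)
\]
acts $\F$-linearly on $A^d$, and on the dual space $\Hom_\F(A^d,\F)$. For a
functional $\phi$ put $\Ann(\phi)=\{a\in A:\phi(aA^d)=0\}$, and define
\[
\Omega=\{\phi\in\Hom_\F(A^d,\F)\,:\,\Ann(\phi)=I_W\text{ for some plane }W\}.
\]
The group $\GL_d(A)$ preserves annihilators and $\GL(V)$ permutes the ideals
$I_W$, so $G$ acts on $\Omega$.

Every nonzero ideal of $A_W$ contains a nonzero form of degree $k-1$. So
$\Ann(\phi)=I_W$ if and only if $\phi$ factors through $A_W^d$ and the linear map
\begin{equation}\label{eq:top}
h\longmapsto\bigl(u\mapsto\phi(hu)\bigr),
\end{equation}
from the forms of degree $k-1$ on $W$ to the dual of $\F^d$, is injective. These
forms make up $k$ of the $k(k+1)/2$ dimensions of $A_W$. If $p_2$ is the number of
planes in $V$, it follows that
\begin{equation}\label{eq:degree}
n=\abs{\Omega}=p_2\,q^{dk(k-1)/2}\prod_{i=0}^{k-1}(q^d-q^i)
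 =\Theta\bigl(q^{dk(k+1)/2}\bigr).
\end{equation}
Here and below, the implied constants do not depend on $d$.

\begin{lemma}\label{lem:orbits}
  The group $G$ is transitive on $\Omega$. Its number of orbits on $\Omega^s$ is at
  most the number of submodules of $A^s$.
\end{lemma}
\begin{proof}
  An $s$-tuple $(\phi_1,\dots,\phi_s)$ of functionals on $A^d$ is equivalent to the
  $A$-linear map
  \[
  \theta:A^d\to\Hom_\F(A^s,\F),\qquad
  \theta(v)(a_1,\dots,a_s)=\sum_{i=1}^s\phi_i(a_iv).
  \]
  Take a minimal generating set $m_1,\dots,m_j$ for the image of $\theta$, and choose
  preimages $v_1,\dots,v_j$. These are independent modulo $\m$, so they extend to a
  basis of $A^d$. After subtracting combinations of $v_1,\dots,v_j$, we may assume
  that $\theta$ kills the other basis vectors. So two maps $\theta$ with the same
  image differ by an element of $\GL_d(A)$. By duality, $\Hom_\F(A^s,\F)$ and $A^s$
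  have the same number of submodules, and the bound follows.

  When $s=1$, the image of $\theta$ consists of the functionals on $A$ that vanish
  on $\Ann(\phi_1)$. So $\GL_d(A)$ is transitive on the functionals with a given
  annihilator. Since $\GL(V)$ is transitive on planes, $G$ is transitive on $\Omega$.
\end{proof}

Let $S$ be the subgroup of matrices in $\GL_d(A)$ whose reduction modulo $\m$ fixes
the first $k$ standard basis vectors of $\F^d$. Then
\begin{equation}\label{eq:S}
[G:S]=\abs{\GL(V)}\prod_{i=0}^{k-1}(q^d-q^i)=\Theta(q^{dk}).
\end{equation}

\begin{proposition}\label{prop:S}
  The subgroup $S$ contains no derangement.
\end{proposition}
\begin{proof}
  Let $g\in S$, and lift $g-1$ to a matrix over $P_V$. The kernel of its reduction
  modulo $\m$ has some dimension $f\geq k$. Row and column operations over the local
  ring $P_V$ bring the lift to the form $\diag(X,I_{d-f})$, where $X$ is an
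  $f\times f$ matrix with entries in $\m$. For every plane $W$ we then have an
  isomorphism of $A_W$-modules
  \[
  A_W^d/(g-1)A_W^d\cong C_W/\m^kC_W .
  \]
  By Proposition~\ref{prop:key}, some plane $W$ is good. Pull the corresponding
  functional back to a functional $\phi$ on $A^d$. It factors through $A_W^d$ and the
  map~\eqref{eq:top} is injective, so $\phi\in\Omega$. It also vanishes on
  $(g-1)A^d$, so $g$ fixes $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $q$ be the least prime power with $q\geq k$, and take the groups $G$ for all
  sufficiently large $d$. Part (a) is Lemma~\ref{lem:orbits}. Part (b) and the lower
  bound in (c) follow from Proposition~\ref{prop:S}, together with~\eqref{eq:degree}
  and~\eqref{eq:S}.

  For the upper bound in (c), send $\phi\in\Omega$ to the image of the
  map~\eqref{eq:top}. This is a $k$-dimensional subspace of the dual of $\F^d$. The
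  assignment is equivariant for the surjection $G\to\GL_d(q)$ that reduces matrices
  modulo $\m$ and is trivial on $\GL(V)$. By Lemma~\ref{lem:basic}(a) and
  Theorem~\ref{thm:ES},
  \[
  \mu(G)\leq q^{-k(d-k)}=O\bigl(n^{-2/(k+1)}\bigr). \qedhere
  \]
\end{proof}

\section{An upper bound for groups of bounded rank}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The integer $r$ is fixed, all
constants may depend on it, and the notation of the previous two sections is no
longer in force.

Call a probability distribution $\nu$ on a group $N$ {\it positive} if the matrix
with $(g,h)$-entry $\nu(g^{-1}h)$ is symmetric and positive semidefinite. The
uniform distribution on a subgroup is positive, and so is a product of positive
distributions on a direct product. The following is a form of the ratio bound of
Delsarte and Hoffman (see~\cite{GM}).

\begin{lemma}\label{lem:ratio}
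  Let $G$ be transitive, and let $\nu$ be a positive distribution on a subgroup $N$.
  If the elements of $N$ that have a fixed point have total probability $\alpha$,
  then $\mu(G)\leq\alpha$.
\end{lemma}
\begin{proof}
  The all-ones vector is an eigenvector of the matrix of $\nu$, with eigenvalue $1$.
  So an intersecting set $S\subseteq N$ satisfies
  \[
  \frac{\abs{S}^2}{\abs{N}}\leq\sum_{g,h\in S}\nu(g^{-1}h)\leq\alpha\abs{S} .
  \]
  Now apply Lemma~\ref{lem:basic}(b).
\end{proof}

We need the following facts about a nonabelian finite simple group $T$ and a proper
subgroup $R$.
\begin{enumerate}[(F1)]
\item The number of orbits of $\Aut(T)$ on $T$ tends to infinity with
  $\abs{T}$~\cite{Pyber}.
\item Some element of $T$ lies in no image of $R$ under an automorphism of
  $T$~\cite{Saxl}.
\item There is an absolute constant $C_0$ such that, if $T$ is of Lie type over
  $\F_q$, then $\abs{\chi(g)}\leq C_0q^{-1/2}\chi(1)$ for all $g\neq1$ and all
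  nontrivial irreducible characters $\chi$~\cite{Gluck}.
\item Fix an integer $a$. If $T=\Alt(d)$ with $d$ large and $[T:R]\leq d^a$, then $R$
  stabilizes a nonempty set of at most $a$ points~\cite[Theorem~5.2A]{DM}.
\item For each $a$ there are $s$ and $d_0$ with the following property. Let $T$ be a
  classical group whose natural module has dimension $d\geq d_0$ over $\F_q$ (over
  $\F_{q^2}$ in the unitary case), and let $[T:R]\leq q^{ad}$. Then either $R$
  stabilizes a nonzero proper subspace with dimension or codimension at most $s$, or
  $T$ is symplectic, $q$ is even and $R$ lies in an orthogonal group. This follows
  from Liebeck's bound on the orders of non-geometric maximal
  subgroups~\cite{Liebeck} and the orders of the geometric ones~\cite{KL}.
\end{enumerate}

Let $\kappa(T)$ be the length of the shortest orbit of $\Aut(T)$ on
$T\setminus\{1\}$. Let $\Delta(R)$ be the set of elements of $T$ that lie in no image
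of $R$ under an automorphism.

\begin{lemma}\label{lem:simple}
  There are constants $C_1,\gamma_1>0$ such that, if $R$ is a proper subgroup of a
  nonabelian simple group $T$ and $[T:R]\leq\kappa(T)^{2r}$, then $T$ has a positive
  distribution $\nu$ with $\nu(T\setminus\Delta(R))\leq C_1\kappa(T)^{-\gamma_1}$.
\end{lemma}
\begin{proof}
  By enlarging $C_1$, we may ignore finitely many groups $T$.

  Let $T=\Alt(d)$ with $d$ large. Counting $3$-cycles gives $\kappa(T)\leq d^3$. By
  (F4), $R$ stabilizes a nonempty set of at most $6r$ points. Let $\nu$ be uniform on
  the group generated by the square of a $d$-cycle. This group is semiregular and has
  order at least $d/2$. Its elements of order greater than $6r$ lie in $\Delta(R)$,
  and it has at most $36r^2$ other elements. So
  $\nu(T\setminus\Delta(R))\leq72r^2/d$.

  Next let $T$ be classical, with $d$ large in terms of $r$. Counting long root
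  elements gives $\kappa(T)\leq q^{3d}$, so (F5) applies with $a=6r$. In the
  quasisimple classical group above $T$, we choose a cyclic subgroup $Z$ as follows.
  \begin{itemize}
  \item In the linear, minus-type orthogonal and odd-dimensional unitary cases,
    intersect the group with a Singer subgroup of the full isometry group.
  \item In the symplectic, plus-type orthogonal and even-dimensional unitary cases,
    intersect the group with a Singer subgroup of the general linear group that
    preserves two complementary totally singular subspaces.
  \item In the odd-dimensional orthogonal case, where $q$ is odd, use one of the two
    even-dimensional orthogonal constructions on a nondegenerate hyperplane. If the
    subspace in (F5) is a nondegenerate hyperplane or the perpendicular of one,
    choose a hyperplane of the opposite type.
  \item If the second alternative of (F5) holds, use instead the construction for an
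    orthogonal subgroup of the opposite type to the one containing $R$.
  \end{itemize}
  In all cases $\abs{Z}\geq q^{d/3}$. We can identify $Z$ with a multiplicative
  subgroup of a finite field so that the eigenvalues of $z\in Z$ are Galois conjugates
  of $z$ or $z^{-1}$, apart from one extra eigenvalue $1$ in the odd-dimensional
  orthogonal case.

  Suppose that $z$ has degree greater than $s$ over the field of the natural module.
  Then $z$ has no nonzero proper invariant subspace with dimension or codimension at
  most $s$, other than the chosen hyperplane and its perpendicular in the
  odd-dimensional orthogonal case. In the last case of the list, $z$ has no
  eigenvalue $1$, so it preserves only one quadratic form that polarizes to the
  symplectic form. For large $d$, automorphisms of $T$ come from semilinear
  similarities or, in the linear case, from duality. They preserve the types of these
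  hyperplanes and quadratic forms. So the image of $z$ lies in $\Delta(R)$. If $\nu$ is
  uniform on the image of $Z$, then
  \[
  \nu(T\setminus\Delta(R))\leq sq^{2s-d/3}\leq q^{-d/4}\leq\kappa(T)^{-1/12}.
  \]

  The remaining groups are of Lie type with bounded Lie rank, so $\kappa(T)$ is at
  most a bounded power of $q$. By (F2) there is some $g\in\Delta(R)$. Let $\nu_1$ be
  uniform on the set of conjugates of $g$ and $g^{-1}$, let $\nu_0$ be the point mass
  at the identity, and put $\epsilon=C_0q^{-1/2}$. The eigenvalues of the matrix of
  $\nu_1$ are the real parts of the numbers $\chi(g)/\chi(1)$. So
  $\nu=(\epsilon\nu_0+\nu_1)/(1+\epsilon)$ is positive by (F3), and
  $\nu(T\setminus\Delta(R))\leq\epsilon$.
\end{proof}

\begin{proposition}\label{prop:normal}
  There are constants $C_2>0$ and $0<\gamma\leq1$ with the following property. Let $G$
  be a transitive permutation group of rank at most $r$, and let $N$ be a minimal normal
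  subgroup with $m$ orbits of size $b$. Then $\mu(G)\leq C_2\,m\,b^{-\gamma}$.
\end{proposition}
\begin{proof}
  If $N$ is abelian, then the elements of $N$ that fix a point in a given orbit form a
  subgroup of index $b$. Lemma~\ref{lem:ratio}, with the uniform distribution, gives
  $\mu(G)\leq m/b$.

  So let $N$ be a direct product of copies of a nonabelian simple group $T$. We may
  assume that $b$ is large. Let $B$ be an orbit of $N$, and let $H$ be the group induced
  on $B$ by its setwise stabilizer in $G$. Then $H$ has rank at most $r$. The group $M$
  induced by $N$ is a transitive normal subgroup of $H$, and $M\cong T^j$ for some $j$.

  We first show that $j\leq2\log_2b$. If a product of simple factors of $M$ is
  intransitive, then adjoining a suitable further factor at least doubles the length of
  its orbits. So some product of at most $\log_2b$ factors is transitive. The product of
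  the other factors centralizes it, so it is semiregular and has order at most $b$.

  Choose a shortest orbit of $\Aut(T)$ on $T\setminus\{1\}$, and let $\mathcal C$ be the
  union of its copies in the $j$ factors. This set is normalized by $H$ and generates
  $M$. The digraph on $B$ with arcs from $\omega$ to $x\omega$, for $x\in\mathcal C$, is
  therefore $H$-invariant and strongly connected. Distance is constant on each orbit of
  $H$ on $B\times B$, so the diameter is less than $r$. Hence
  $b\leq(1+2\kappa(T)\log_2b)^r$. Since $b$ is large,
  \begin{equation}\label{eq:kappa}
  b\leq\kappa(T)^{2r}.
  \end{equation}
  In particular, $T$ is large.

  Fix $\omega\in B$, and suppose that $M_\omega$ projects onto every factor of $M$. By
  Scott's Lemma~\cite{Scott}, $M_\omega$ is a direct product of full diagonal subgroups
  on disjoint sets of factors. Each of these sets has at least two members, since $M$ is
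  faithful and transitive. Let $t$ and $t'$ be nonidentity elements of one factor, and
  suppose that $(\omega,t\omega)$ and $(\omega,t'\omega)$ lie in the same $H$-orbit. Then
  $t'^{-1}xtx^{-1}\in M_\omega$ for some $x\in H_\omega$. This element involves at most
  two factors, so it is trivial or lies in a diagonal subgroup of two factors. In both
  cases an automorphism of $T$ maps $t$ to $t'$ or $t'^{-1}$. So $\Aut(T)$ has at most
  $2r$ orbits on $T$, contrary to (F1).

  Thus the projection $R$ of $M_\omega$ to some factor is a proper subgroup of $T$.
  By~\eqref{eq:kappa}, $[T:R]\leq b\leq\kappa(T)^{2r}$. Take $\nu$ from
  Lemma~\ref{lem:simple}, and give $N$ the product of copies of $\nu$. The set
  $\Delta(R)$ is invariant under $\Aut(T)$, and $G$ is transitive on the orbits of $N$. So
  for each orbit $B'$ there is a factor of $N$ such that any element with its coordinate
  in that factor in $\Delta(R)$ has no fixed point in $B'$. By Lemma~\ref{lem:ratio}
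  and~\eqref{eq:kappa},
  \[
  \mu(G)\leq m\,C_1\kappa(T)^{-\gamma_1}\leq C_1\,m\,b^{-\gamma_1/(2r)}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  We may assume that $G$ is faithful and $n>1$. Put $G_0=G$. While $G_i$ is nontrivial,
  let $G_{i+1}$ be the permutation group that it induces on the orbits of a minimal normal
  subgroup. Let $n_i$ be the degree of $G_i$. The rank drops at each step, so the degree
  reaches $1$ in fewer than $r$ steps. By Lemma~\ref{lem:basic}(a) and
  Proposition~\ref{prop:normal},
  \[
  \mu(G)\leq\mu(G_i)\leq C_2\,n_{i+1}\left(\frac{n_i}{n_{i+1}}\right)^{-\gamma}
  \leq C_2\,n_{i+1}^2\,n_i^{-\gamma}.
  \]
  Put $\theta=\gamma/4$, and take the first $i$ with $n_{i+1}\leq n_i^{\theta}$. Then
  $n_i\geq n^{\theta^r}$, and so
  \[
  \mu(G)\leq C_2\,n_i^{-\gamma/2}\leq C_2\,n^{-\gamma\theta^r/2}. \qedhere
  \]
\end{proof}

\section{Further Work}
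\label{sec:conc}

The intersection density is $1$ in rank $2$ and is unbounded in rank $10$. We have not
been able to decide what happens in between. In particular, the case singled out
in~\cite{MS} is not settled here.

\begin{question}
  What is the least $r$ for which transitive groups of rank $r$ have unbounded
  intersection density? Is the density bounded in rank $3$?
\end{question}

All of our examples are imprimitive, and they have intransitive normal subgroups. So they
have no bearing on the conjecture of~\cite{LPSX} for quasiprimitive groups.

Finally, our two bounds on the rate at which $\tau(r)$ approaches $1$ are far apart,
because of the use of Theorem~\ref{thm:ramsey}. A proof of Proposition~\ref{prop:key} with
a moderate value of $\ell$ would be a first step towards closing this gap.

\begin{thebibliography}{99}

\bibitem{DM} J.~D. Dixon and B.~Mortimer, {\it Permutation groups}, Graduate Texts in
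  Mathematics 163, Springer, New York, 1996.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of
  finite sets, {\it Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{ES} A.~Ernst and K.-U. Schmidt, Intersection theorems for finite general linear
  groups, {\it Math. Proc. Cambridge Philos. Soc.} 175 (2023), 129--160.

\bibitem{FD} P.~Frankl and M.~Deza, On the maximum number of permutations with given
  maximal or minimal distance, {\it J. Combin. Theory Ser. A} 22 (1977), 352--360.

\bibitem{Gluck} D.~Gluck, Sharper character value estimates for groups of Lie type,
  {\it J. Algebra} 174 (1995), 229--266.

\bibitem{GM} C.~Godsil and K.~Meagher, {\it Erd\H{o}s-Ko-Rado theorems: algebraic
  approaches}, Cambridge University Press, Cambridge, 2016.

\bibitem{GLR} R.~L. Graham, K.~Leeb and B.~L. Rothschild, Ramsey's theorem for a class of
  categories, {\it Advances in Math.} 8 (1972), 417--433.

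\bibitem{HKK} A.~Hujdurovi\'c, K.~Kutnar, B.~Kuzma, D.~Maru\v{s}i\v{c},
  \v{S}.~Miklavi\v{c} and M.~Orel, On intersection density of transitive groups of degree
  a product of two odd primes, {\it Finite Fields Appl.} 78 (2022), 101975.

\bibitem{KL} P.~Kleidman and M.~Liebeck, {\it The subgroup structure of the finite
  classical groups}, Cambridge University Press, Cambridge, 1990.

\bibitem{LP} C.~H. Li and V.~R.~T. Pantangi, On the EKR-module property,
  {\it Algebr. Comb.} 7 (2024), 577--596.

\bibitem{LPSX} C.~H. Li, V.~R.~T. Pantangi, S.~J. Song and Y.~L. Xie, Intersecting subsets
  in finite permutation groups, arXiv:2403.17783.

\bibitem{LSP} C.~H. Li, S.~J. Song and V.~R.~T. Pantangi, Erd\H{o}s-Ko-Rado problems for
  permutation groups, arXiv:2006.10339.

\bibitem{Liebeck} M.~W. Liebeck, On the orders of maximal subgroups of the finite classical
  groups, {\it Proc. London Math. Soc. (3)} 50 (1985), 426--446.

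\bibitem{Mat} H.~Matsumura, {\it Commutative ring theory}, Cambridge University Press,
  Cambridge, 1986.

\bibitem{MR} K.~Meagher and A.~S. Razafimahatratra, Erd\H{o}s-Ko-Rado results for the
  general linear group, the special linear group and the affine general linear group,
  arXiv:2110.08972.

\bibitem{MRS} K.~Meagher, A.~S. Razafimahatratra and P.~Spiga, On triangles in derangement
  graphs, {\it J. Combin. Theory Ser. A} 180 (2021), 105390.

\bibitem{MS} K.~Meagher and P.~Sin, All $2$-transitive groups have the EKR-module property,
  {\it J. Combin. Theory Ser. A} 177 (2021), 105322.

\bibitem{MST} K.~Meagher, P.~Spiga and P.~H. Tiep, An Erd\H{o}s-Ko-Rado theorem for finite
  $2$-transitive groups, {\it European J. Combin.} 55 (2016), 100--118.

\bibitem{Pan} V.~R.~T. Pantangi, A note on ``All 2-transitive groups have the EKR-Module
  property'', arXiv:2612.43866.

\bibitem{Pyber} L.~Pyber, Finite groups have many conjugacy classes,
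  {\it J. London Math. Soc. (2)} 46 (1992), 239--249.

\bibitem{Saxl} J.~Saxl, On a question of W.~Jehne concerning covering subgroups of groups
  and Kronecker classes of fields, {\it J. London Math. Soc. (2)} 38 (1988), 243--249.

\bibitem{Scott} L.~L. Scott, Representations in characteristic $p$, in {\it The Santa Cruz
  Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, Amer. Math. Soc., 1980,
  319--331.

\bibitem{Serre} J.-P. Serre, {\it A course in arithmetic}, Graduate Texts in Mathematics 7,
  Springer, New York, 1973.

\end{thebibliography}

\end{document}
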